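\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\def\e{\varepsilon}
\def\d{\delta}
\def\l{\lambda}
\def\a{\alpha}
\def\b{\beta}
\def\p{\partial}
\def\G{\Gamma}
\def\Th{\Theta}
\def\iu{\mathrm{i}}
\def\ev{\mathrm{e}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\Op{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cU{\mathcal{U}}
\def\fH{\mathfrak{H}}
\def\fK{\mathfrak{K}}
\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\ft{\mathfrak{t}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lim}{Lim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
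\newtheorem{lemma}{Lemma}[section]

\begin{document}
\allowdisplaybreaks

\title{Continuum limits of quantum graphs with small edges and general vertex conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the cubic lattice graph in $\RR^d$, $d\ge2$, with edges of a small length $\e$. On this graph we consider the Laplacian with arbitrary self-adjoint vertex conditions, which may depend in any way on the vertex and on $\e$. We find all operators arising in the limit $\e\to+0$. Under the standard identification of the spaces, a non-negative operator in $L_2(\RR^d)$ is a strong resolvent limit of non-negative lattice Laplacians if and only if its waves propagate with speed at most $d^{-1/2}$. General local identifications also produce systems and operators on singular sets. For $d=2$ the limits are then exactly the operators whose speed in the taxicab norm is at most one. For $d\ge3$ there is a further obstruction, which we determine. Norm resolvent convergence can be achieved exactly when the limiting resolvent is, in addition, uniformly locally compact. We also describe all weak limits of the resolvents, and we show that without a lower bound every self-adjoint operator is a limit.
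\end{abstract}

\section{Introduction}

The basic question about quantum graphs with small edges is which operators they produce in the limit. It has been studied in two settings: for finitely many small edges, and for nets of small edges filling a region in a Euclidean space.

In the first setting the theory covers general vertex conditions. Cheon, Exner and Turek \cite{CET} showed that every self-adjoint vertex condition is a limit of small graphs with $\d$-couplings and magnetic potentials. Convergence theorems for general conditions on the small edges were proved in \cite{BLS} and \cite{Cac}. Borisov \cite{Bor} allowed the differential expression and the vertex conditions to depend on the small parameter. Under a non-resonance condition he proved that the parts of the resolvent are analytic, and he showed that next-to-leading terms of the vertex conditions can survive in the limit. The eigenvalues escaping to $-\infty$ were recently studied in \cite{BBKR}.

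The second setting goes back to the models of woven membranes, see \cite{Pok}. Approximations of Schr\"odinger operators by lattice graphs were proposed in \cite{MP}, \cite{EHS}. Exner, Nakamura and Tadano \cite{ENT} proved that the cubic lattice with suitable $\d$-couplings converges in the norm resolvent sense to a Schr\"odinger operator with the kinetic term $-d^{-1}\Delta$. Other dense networks were treated in \cite{HV}, fractal limits in \cite{PS}, and two coupled high-contrast lattices with a frequency-dependent limit in \cite{ChS}. Each of these works finds the limit of a particular family, with conditions of Kirchhoff or $\d$-type. To the best of our knowledge, the set of limits produced by general vertex conditions has not been described.

In the present work we describe this set. As in \cite{Bor}, the vertex conditions are general and depend on $\e$, but now all edges of an infinite lattice are small. We assume no periodicity, no regularity in $\e$ and no non-resonance condition. For non-negative operators the answer is given in terms of the propagation speed of waves. A wave runs along an edge with unit speed, and in the plane this turns out to be the only restriction on the limit. In any dimension, a non-negative operator is a limit, up to a constant factor, if and only if its speed is finite. We find the exact condition without this factor, as well as the exact condition for the norm resolvent convergence. The limiting operator is not assumed to be differential, elliptic, scalar or real.

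Our results are closure theorems in the spirit of Camar-Eddine and Seppecher \cite{CS}, who described the limits of scalar diffusion functionals in terms of Dirichlet forms. General vertex conditions have no Markov property, and our method is different. It uses several known ideas. Finite propagation speed on metric graphs was studied in \cite{KPS}. Berman \cite{Ber} proved that a translation invariant operator with a finite speed is a second order differential operator, and Lemma~\ref{lmS} below is a statement of this kind without translation invariance. One half of that lemma combines the Combes--Thomas method \cite{CT} with a Phragm\'en--Lindel\"of argument as in \cite{CoS}. Weakly coupled interpenetrating media have been known to homogenize to systems since the work of Khruslov, see \cite{BM} and also \cite{ChS}. The two main new steps are a regularization of an arbitrary operator of finite speed by smooth systems that preserves non-negativity, and a realization of these systems on one scalar lattice with no loss of speed.

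The paper is organized as follows. Section~2 contains the problem and the main results, which are discussed in Section~3. In Section~4 we study operators of finite speed and obtain the necessary conditions. In Section~5 we introduce auxiliary elliptic systems and approximate them on the lattice. The main results are proved in Section~6.

\section{Problem and main results}

\subsection{Problem}

Let $d\ge2$, and let $\ev_1,\ldots,\ev_d$ be the standard basis in $\RR^d$. By $\G_\e$ we denote the graph with the vertices $\e m$, $m\in\ZZ^d$, and the edges $[\e m,\e m+\e\ev_j]$, $j=1,\ldots,d$. We say that these $d$ edges start at $\e m$. The space $L_2(\G_\e)$ is taken with the measure $\e^{d-1}dx$. We write $\dot W_2^l(\G_\e)$ for the direct sum of the Sobolev spaces $W_2^l$ over the edges.

Let $\cU_m(u)$ and $\cU_m'(u)$ be the $2d$-dimensional vectors of the boundary values and of the inward derivatives of a function $u$ at the vertex $\e m$. A \emph{lattice Laplacian} is an operator $\Op_\e u=-u''$ defined on the functions in $\dot W_2^2(\G_\e)$ that obey
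\begin{equation}\label{2.1}
\mathrm{A}_m(\e)\,\cU_m(u)+\mathrm{B}_m(\e)\,\cU_m'(u)=0,\qquad m\in\ZZ^d.
\end{equation}
Here $(\mathrm{A}_m\ \mathrm{B}_m)$ has rank $2d$ and $\mathrm{A}_m\mathrm{B}_m^*$ is self-adjoint. Nothing else is assumed about these matrices. Equivalently \cite[Sect.~1.4]{BK}, the vector $\cU_m(u)$ belongs to a subspace $\mathcal{X}_m\subseteq\CC^{2d}$, and the projection of $\cU_m'(u)$ onto $\mathcal{X}_m$ equals $\Lambda_m\cU_m(u)$, where $\Lambda_m$ is self-adjoint in $\mathcal{X}_m$.

Since the edges have equal lengths, the boundary values and derivatives form a boundary triple, and $\Op_\e$ is self-adjoint. Cut-off functions that are constant near the vertices show that the compactly supported functions in its domain form a core. If $\Op_\e$ is lower semibounded, its form is therefore the closure of
\begin{equation}\label{2.2}
\fh_\e[u]=\|u'\|^2+\e^{d-1}\sum_m\big(\Lambda_m\cU_m(u),\cU_m(u)\big),
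\end{equation}
defined on the compactly supported $u\in\dot W_2^1(\G_\e)$ with $\cU_m(u)\in\mathcal{X}_m$. Our aim is to find all limits of the operators $\Op_\e$ as $\e\to+0$.

\subsection{Notation and conditions}

A \emph{space over} $\RR^d$ is a separable Hilbert space $\fH$ with commuting self-adjoint position operators $X=(X_1,\ldots,X_d)$. Examples are $L_2(\G_\e)$ and $L_2(\RR^d,\mu;\CC^n)$ with a Radon measure $\mu$. We let $G_\xi:=e^{\iu\xi\cdot X}$, $\xi\in\RR^d$. By $\supp f$ we denote the support of the spectral measure of $f\in\fH$ with respect to $X$. A bounded operator $T$ between two such spaces has \emph{radius} at most $r$ if $\supp Tf$ lies within the distance $r$ from $\supp f$ for all $f$. The same then holds for $T^*$.

Let $\fH_\e$ be spaces over $\RR^d$. A \emph{local identification} is a family of contractions $J_\e:\fH\to\fH_\e$ whose radii tend to zero and for which $\|J_\e f\|\to\|f\|$, $f\in\fH$. The main example is as follows. Let $Q_\sigma$ be the operator of averaging over the cubes $\sigma(z+[0,1)^d)$, $z\in\ZZ^d$. Let $\Omega\subseteq\RR^d$ be a measurable set; functions on $\Omega$ are always continued by zero. The \emph{standard identification} $J_\e^{st}:L_2(\Omega)\to L_2(\G_\e)$ maps $f$ to the function equal to $d^{-1/2}(Q_\e f)(\e m)$ on the edges starting at $\e m$.

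Let $\Op_\e$ and $\Op$ be self-adjoint in $\fH_\e$ and $\fH$, and let $R_\e:=(\Op_\e-\l)^{-1}$, $R:=(\Op-\l)^{-1}$. We call $\Op$ the \emph{strong limit} of $\Op_\e$ if $\|(R_\e J_\e-J_\e R)f\|\to0$ for all $f\in\fH$ and $\l\in\CC\setminus\RR$. We call it the \emph{norm limit} if for these $\l$
\begin{equation}\label{2.3}
\|R_\e J_\e-J_\e R\|+\|(I-J_\e^*J_\e)R\|+\|(I-J_\e J_\e^*)R_\e\|\to0.
\end{equation}
These are the usual notions of convergence in varying spaces, see \cite{KS}, \cite{Post}. Relation (\ref{2.3}) implies $\|R_\e-J_\e RJ_\e^*\|\to0$ and $\|R-J_\e^*R_\e J_\e\|\to0$, which is the type of convergence proved in \cite{ENT}. By the Stone--Weierstrass theorem, it suffices to check either convergence at $\l=\pm\iu$, or at one real $\l$ below a common lower bound of the operators. For non-negative operators we take $\l=-1$, unless stated otherwise.

Let $|\cdot|_\circ$ be a norm in $\RR^d$ and let $|\cdot|_*$ be the dual norm. A self-adjoint operator $\Op\ge0$ has \emph{speed at most $v$} in the norm $|\cdot|_\circ$ if $\supp\cos(t\sqrt\Op)f$ lies within the $|\cdot|_\circ$-distance $v|t|$ from $\supp f$ for all $f$ and $t$. We use the Euclidean norm $|x|$ and the taxicab norm $\sum_j|x_j|$. We show in Lemma~\ref{lmS} that the form $\fh$ of an operator of finite speed satisfies
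\begin{equation}\label{2.4}
\fh(G_\xi u,G_\xi v)=\fh(u,v)+\sum_j\xi_j\fp_j(u,v)+(a(\xi)u,v),\qquad a(\xi)=\sum_{j,k}a_{jk}\xi_j\xi_k.
\end{equation}
Here $\fp_j$ are Hermitian forms, and $a_{jk}=a_{kj}$ are bounded self-adjoint operators commuting with $X$. We call $a(\xi)$ the \emph{symbol} of $\Op$.

An orthogonal projector in $\fH$ is called \emph{locally finite} if for some $n$ it reads
\begin{equation}\label{2.5}
P=\sum_{z\in\ZZ^d}\sum_{i=1}^n(\,\cdot\,,\omega_{z,i})\omega_{z,i},\qquad \supp\omega_{z,i}\subseteq z+[0,1]^d,
\end{equation}
where the non-zero vectors $\omega_{z,i}$ are orthonormal. Such projectors approximate $I$ strongly.

Our results involve two conditions on a self-adjoint operator $\Op\ge0$.
\begin{enumerate}
\item[(A)] \textsl{The speed of $\Op$ is finite, and there are bounded operators $\theta_j$, $\b_{jk}$ commuting with $X$ such that $\theta_j\ge0$, $\sum_j\theta_j=I$, the matrix $(\b_{jk})$ is a non-negative operator in $\fH^d$, and}
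\begin{equation}\label{2.6}
a(\xi)+\sum_{j,k}\b_{jk}\xi_j\xi_k=\sum_j\theta_j\xi_j^2,\qquad\xi\in\RR^d.
\end{equation}
\item[(B)] \textsl{The resolvent is uniformly locally compact: the infimum of $\|(I-P)(\Op+1)^{-1}\|$ over the locally finite projectors $P$ is zero.}
\end{enumerate}

\subsection{Main results}

In the following theorems the necessity holds even if $\e$ runs only through a sequence. The approximating operators are constructed for all small $\e$.

\begin{theorem}\label{th1}
A self-adjoint operator $\Op\ge0$ in $L_2(\Omega)$ is a strong limit of non-negative lattice Laplacians under the standard identification if and only if its Euclidean speed is at most $d^{-1/2}$. It is a norm limit of such operators if and only if, in addition,
\begin{equation}\label{2.7}
\sup_{\|f\|\le1}\big\|(Rf)(\,\cdot+y)-Rf\big\|_{L_2(\RR^d)}\to0\quad\text{as}\quad y\to0,\qquad R=(\Op+1)^{-1}.
\end{equation}
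\end{theorem}

\begin{theorem}\label{th2}
A self-adjoint operator $\Op\ge0$ in a space over $\RR^d$ is a strong limit of non-negative lattice Laplacians under some local identification if and only if it satisfies Condition~(A). It is a norm limit of such operators if and only if it satisfies Conditions~(A) and~(B).

For $d=2$, Condition~(A) holds if and only if the taxicab speed of $\Op$ is at most one. For $d\ge3$ this bound on the speed is necessary but not sufficient for Condition~(A); it implies Condition~(A) for the operator $\frac2d\Op$.
\end{theorem}

The sandwiched resolvents of any family of lattice Laplacians converge weakly along a subsequence, but the limit need not be a resolvent. The next theorem describes all such limits.

\begin{theorem}\label{th3}
Let $\mathcal{W}(\l)$, $\l\in\CC\setminus\RR$, be bounded operators in a space $\fH$ over $\RR^d$. There exist non-negative lattice Laplacians and a local identification with $J_\e^*(\Op_\e-\l)^{-1}J_\e\to\mathcal{W}(\l)$ weakly for all $\l$ if and only if
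\begin{equation*}
\mathcal{W}(\l)=T^*(\Op-\l)^{-1}T,
\end{equation*}
where $\Op$ satisfies Condition~(A) in some space $\fK$ over $\RR^d$, and $T:\fH\to\fK$ is a contraction with $TG_\xi=G_\xi T$ for all $\xi$.
\end{theorem}

Without a lower bound, all restrictions on the strong limits disappear.

\begin{theorem}\label{th4}
Every self-adjoint operator in a space over $\RR^d$ is a strong limit of lattice Laplacians under some local identification. For operators in $L_2(\Omega)$ the standard identification can be used.
\end{theorem}

\section{Discussion and generalizations}

\subsection{Discussion of main results}

The Kirchhoff conditions give the limit $-d^{-1}\Delta$, whose speed is $d^{-1/2}$. By Theorem~\ref{th1}, no non-negative lattice Laplacians give a higher speed under the standard identification, and every non-negative operator with at most this speed does occur.

Lemma~\ref{lmS} makes the conditions easy to check. Consider a densely defined closed non-negative form
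\begin{equation*}
\int_\Omega\big(a(x)(\nabla-\iu A(x))u,(\nabla-\iu A(x))u\big)\,dx+\int|u|^2\,d\nu,
\end{equation*}
where $a(x)\ge0$ is a measurable real symmetric matrix and the domain is invariant under multiplication by $e^{\iu\xi\cdot x}$. Its operator is a limit under the standard identification exactly when $a(x)\le d^{-1}$ almost everywhere. The set $\Omega$, the magnetic potential $A$ and the signed measure $\nu$ may be arbitrarily singular. If the form domain is continuously embedded into $W_2^s(\RR^d)$ for some $s>0$, or if the resolvent is compact, then (\ref{2.7}) holds as well.

In the same way, Theorem~\ref{th2} covers suitable multiples of the Lam\'e, Pauli and Maxwell ($\operatorname{curl}\operatorname{curl}$) operators, and of the Laplacians on surfaces and graphs in $\RR^d$. On the other hand, no positive multiple of $(-\Delta)^s$, $s>0$, $s\ne1$, is a limit of non-negative lattice Laplacians. In particular, the non-local terms found in \cite{CS} cannot occur. Effective equations depending non-linearly on $\l$, as in high-contrast homogenization \cite{ChS}, can occur. They correspond to a non-unitary $T$ in Theorem~\ref{th3}.

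In Condition~(A), the operator $\theta_j$ is the share of the mass carried by the edges of direction $\ev_j$. The matrix $(\b_{jk})$ is the energy released by oscillations on small scales. For operators in $L_2(\Omega)$, the factor $2/d$ in Theorem~\ref{th2} can also be replaced by $2/\pi$. This follows by applying pointwise the little Grothendieck theorem \cite[Sect.~5]{Pis}: a real matrix $a\ge0$ with $(a\xi,\xi)\le\max_j\xi_j^2$ is dominated by a diagonal matrix of trace at most $\pi/2$.

Our approximating vertex conditions are small perturbations of a single coupling, under which the $d$ lines pass through a vertex without interacting, see (\ref{5.4}), (\ref{5.5}). Thus the limit is generated by lower order terms of the vertex conditions, as is the Robin part in \cite{Bor}. The proofs end with a diagonal argument, and they give no rate of convergence.

\subsection{Generalizations of model}

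Non-negativity can be replaced by any fixed lower bound $\Op_\e\ge-C$. The conditions are then imposed on $\Op+C$. For the necessity we apply Lemma~\ref{lmL} to $\Op_\e+C$. For the sufficiency we apply Lemma~\ref{lmA} to $\cA-C$, where $\cA$ approximates $\Op+C$.

Other graphs and differential expressions give nothing new, up to a constant factor. Consider finite graphs in $\RR^d$ whose edges are curves parametrized by arc length. On them, take non-negative operators with general vertex conditions and with the differential expression $-(pu')'+\iu((qu)'+qu')+Vu$ as in \cite{Bor}, where $p\le1$. Their forms satisfy (\ref{2.4}) with $a(\xi)=p\,(\tau\cdot\xi)^2\le|\xi|^2$, where $\tau$ is the unit tangent vector. By Lemma~\ref{lmL}, each strong limit $\Op$ of such operators has Euclidean speed at most one. By Theorem~\ref{th2}, the operator $2d^{-2}\Op$ is then a limit of non-negative Laplacians on $\G_\e$.

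\section{Operators of finite speed}

\subsection{Symbol}

Let $T$ have radius at most $r$ in the norm $|\cdot|_\circ$. Then
\begin{equation}\label{4.1}
\Big|\frac{d^l}{d\sigma^l}(TG_{\sigma\xi}u,G_{\sigma\xi}v)\Big|\le(r|\xi|_*)^l\|T\|\|u\|\|v\|,\qquad
\|G_\xi T-TG_\xi\|\le r|\xi|_*\|T\|.
\end{equation}
Indeed, let $u$, $v$ be compactly supported. We split them by the spectral projectors of $\xi\cdot X$ for intervals of a small length $\eta$. Pairs of intervals at a distance greater than $r|\xi|_*$ do not contribute. Hence the function of $\sigma$ in (\ref{4.1}) is entire of exponential type at most $r|\xi|_*+2\eta$, and it is bounded by $\|T\|\|u\|\|v\|$ on $\RR$. Bernstein's inequality gives the first estimate, which extends to all $u$, $v$ by density. The second estimate follows from the case $l=1$.

\begin{lemma}\label{lmS}
A self-adjoint operator $\Op\ge0$ has speed at most one in the norm $|\cdot|_\circ$ if and only if $\dom\fh$ is invariant under all $G_\xi$ and, for each $u\in\dom\fh$, the function $\xi\mapsto\fh[G_\xi u]$ is a polynomial of degree at most two whose quadratic part does not exceed $|\xi|_*^2\|u\|^2$. In this case (\ref{2.4}) holds, and with $\fp^\xi:=\sum_j\xi_j\fp_j$ we have
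\begin{equation}\label{4.2}
|\fp^\xi(u,v)|\le|\xi|_*\big(\fh[u]^{\frac12}\|v\|+\|u\|\fh[v]^{\frac12}\big),\qquad
\fh[G_\xi u]^{\frac12}\le\fh[u]^{\frac12}+|\xi|_*\|u\|.
\end{equation}
Moreover, $\fh(u,v)=\fp_j(u,v)=0$ if the supports of $u$ and $v$ are at a positive distance.
\end{lemma}

\begin{proof}
Let the speed be at most one and let $u\in\dom\fh$. We set
\begin{equation*}
F_t(\xi):=2t^{-2}\big((I-\cos(t\sqrt\Op))G_\xi u,G_\xi u\big)\ge0.
\end{equation*}
By the spectral theorem, $F_t(\xi)\to\fh[G_\xi u]$ as $t\to+0$, where the limit is infinite if $G_\xi u\notin\dom\fh$. By (\ref{4.1}), the second derivative of $F_t$ along a vector $\xi$ is everywhere bounded by $2|\xi|_*^2\|u\|^2$, and the third one by $2t|\xi|_*^3\|u\|^2$. The former bound gives $F_t(\xi)+F_t(-\xi)\le2F_t(0)+2|\xi|_*^2\|u\|^2$, so the limit is finite. The latter shows that the limit is a polynomial of degree at most two on each line, and hence on $\RR^d$. The bound on its quadratic part follows from the same inequality. Since $\fh(u,v)$ is the limit of $2t^{-2}((I-\cos(t\sqrt\Op))u,v)$, it vanishes for separated supports. So does $\fh(G_\xi u,G_\xi v)$.

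Now assume the polynomial property. The coefficients of the polynomial are linear combinations of its values, so they are Hermitian forms in $u$. The quadratic part is non-negative and bounded, and thus defines $a(\xi)$. Replacing $u$ by $G_\eta u$ translates the polynomial and preserves its quadratic part. Hence $a(\xi)$ commutes with $G_\eta$, and (\ref{2.4}) holds. The inequalities $\fh[G_{\pm\sigma\xi}u]\ge0$ give $|\fp^\xi[u]|\le\sigma^{-1}\fh[u]+\sigma|\xi|_*^2\|u\|^2$ for $\sigma>0$. Therefore
\begin{equation*}
|\fp^\xi(u,v)|^2\le\big(\sigma^{-1}\fh[u]+\sigma|\xi|_*^2\|u\|^2\big)\big(\sigma^{-1}\fh[v]+\sigma|\xi|_*^2\|v\|^2\big).
\end{equation*}
Minimizing over $\sigma$ we get (\ref{4.2}).

It remains to bound the speed. Let $|\eta|_*=1$. By (\ref{4.2}), the forms $\fh+z\fp^\eta+z^2a(\eta)$, $z\in\CC$, are closed and sectorial on $\dom\fh$. They define a holomorphic family of operators $\Op(z)$, see \cite[Ch.~VII, Sect.~4]{Kato}. The real part of such a form is
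\begin{equation*}
\fh[G_{(\RE z)\eta}u]-(\IM z)^2(a(\eta)u,u)\ge-(\IM z)^2\|u\|^2.
\end{equation*}
For compactly supported $f$, $g$ we have
\begin{equation*}
\big((\Op+\kappa^2)^{-1}f,g\big)=\big((\Op(z)+\kappa^2)^{-1}e^{-\iu z\eta\cdot X}f,e^{-\iu\bar z\eta\cdot X}g\big)
\end{equation*}
for real $z$, and by analyticity for $|\IM z|<\kappa$. Suppose that $\eta\cdot(y-x)\ge\tau>0$ for $x\in\supp f$, $y\in\supp g$, and let $\gamma(t):=(\cos(t\sqrt\Op)f,g)$. The choice $z=\iu(\kappa-1)$ gives
\begin{equation*}
\int_0^\infty e^{-\kappa t}\gamma(t)\,dt=\kappa\big((\Op+\kappa^2)^{-1}f,g\big)=O(e^{-\kappa\tau}),\qquad\kappa\to+\infty.
\end{equation*}
Thus the entire function $\int_0^\tau e^{\kappa(\tau-t)}\gamma(t)\,dt$ of exponential type is bounded for $\kappa>0$ and for $\RE\kappa\le0$. By the Phragm\'en--Lindel\"of principle it is constant, and it tends to zero as $\kappa\to-\infty$. Hence $\gamma=0$ on $[0,\tau]$. If $|y-x|_\circ>t$, then $\eta\cdot(y-x)>t$ for some $\eta$ with $|\eta|_*=1$. So $\gamma(t)=0$ whenever $f$ and $g$ are supported near $x$ and $y$, respectively. A partition of unity completes the proof.
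\end{proof}

\subsection{Passage to the limit}

By $\Lim$ we denote the limit along a fixed free ultrafilter. For operators it is understood in the weak sense.

\begin{lemma}\label{lmL}
Let $\Op_n\ge0$ have Euclidean speed at most one and symbols $a_n(\xi)$, and let $\Op\ge0$. Let $J_n$ be contractions such that $\|J_nf\|\to\|f\|$, $(G_\xi J_n-J_nG_\xi)f\to0$ and $(R_nJ_n-J_nR)f\to0$ for all $f$, $\xi$. Then $\Op$ has Euclidean speed at most one, and
\begin{equation}\label{4.3}
a(\xi)+\sum_{j,k}\b_{jk}\xi_j\xi_k=\Lim J_n^*a_n(\xi)J_n
\end{equation}
with a non-negative matrix $(\b_{jk})$ of bounded operators commuting with $X$. If $\Op_n$ are lattice Laplacians, then $\Op$ satisfies Condition~(A).
\end{lemma}

\begin{proof}
Let $\ft_n$, $\ft$ be the forms of $\Op_n+1$, $\Op+1$. We write $w_n\rightsquigarrow w$ if $\|w_n-J_nw\|\to0$ and $\ft_n[w_n]$ is bounded. By (\ref{4.2}), this implies $G_\xi w_n\rightsquigarrow G_\xi w$. On $\dom\fh$ we define $I_n:=R_n^{1/2}J_nR^{-1/2}$, so that $\ft_n[I_nu]\le\ft[u]$. The Weierstrass theorem gives $(R_n^{1/2}J_n-J_nR^{1/2})f\to0$, and hence $I_nu\rightsquigarrow u$.

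Let $w_n\rightsquigarrow w$ and $u=Rf$. Then
\begin{equation*}
\ft_n(I_nu,w_n)=(J_nR^{1/2}f,R_n^{-1/2}w_n)=(J_nf,w_n)+o(1)\to(f,w).
\end{equation*}
Therefore $|(f,w)|\le C\|R^{1/2}f\|$ for all $f$, that is, $w\in\dom\fh$. By density,
\begin{equation}\label{4.4}
\ft_n(I_nu,w_n)\to\ft(u,w)\quad\text{for all}\quad u\in\dom\fh.
\end{equation}
The choice $w_n=G_\xi I_nu$ shows that $\dom\fh$ is invariant under $G_\xi$.

We introduce the correctors $Z_n^\xi:=I_n-G_{-\xi}I_nG_\xi$, for which $Z_n^\xi u\rightsquigarrow0$. Let $w_n\rightsquigarrow0$. By (\ref{4.4}), (\ref{2.4}) and (\ref{4.2}),
\begin{equation*}
o(1)=\ft_n(I_nG_\xi u,G_\xi w_n)=\ft_n\big(G_\xi(I_n-Z_n^\xi)u,G_\xi w_n\big)=-\ft_n(Z_n^\xi u,w_n)+\fp_n^\xi(I_nu,w_n)+o(1).
\end{equation*}
The form $\fp_n^\xi$ is linear in $\xi$. Taking $w_n=(Z_n^\xi-\sum_j\xi_jZ_n^{\ev_j})u$, we conclude that $\ft_n[w_n]\to0$. Next, $G_\xi I_nu=I_nG_\xi u+G_\xi Z_n^\xi u$, and the same three relations yield
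\begin{equation}\label{4.5}
\ft_n[G_\xi I_nu]=\ft[G_\xi u]+\ft_n[Z_n^\xi u]+o(1)=\ft[G_\xi u]+\ft_n\Big[\sum_j\xi_jZ_n^{\ev_j}u\Big]+o(1).
\end{equation}
We apply $\Lim$ and set $\b_{jk}(u,v):=\Lim\ft_n(Z_n^{\ev_k}u,Z_n^{\ev_j}v)$. This is a non-negative matrix of forms. The left side of (\ref{4.5}) is a quadratic polynomial in $\xi$ with bounded coefficients. Hence $\ft[G_\xi u]$ is also a quadratic polynomial, and (\ref{4.3}) holds in the sense of forms. Lemma~\ref{lmS} now gives the bound on the speed. Since $a(\xi)\ge0$, the forms $\b_{jj}$ are bounded, and hence so are all $\b_{jk}$.

Both $a(\xi)$ and the right side of (\ref{4.3}) commute with $G_\eta$. We replace $\b_{jk}$ by $\Lim$ of the means of $G_\eta^*\b_{jk}G_\eta$ over the balls $|\eta|<n$. This preserves (\ref{4.3}) and the non-negativity, and the new operators commute with $X$.

Finally, consider a non-negative lattice Laplacian. The operator $G_\xi$ multiplies $\cU_m(u)$ by a unimodular number. So form (\ref{2.2}) satisfies (\ref{2.4}) with the symbol $\sum_j\chi_j\xi_j^2$, where $\chi_j$ is the characteristic function of the edges of direction $\ev_j$. Non-negativity gives $\fh_\e[G_\xi u]\le2\fh_\e[u]+2|\xi|^2\|u\|^2$, so this identity extends to the closure of the form. Thus the assumption on the speed always holds for such operators, and (\ref{4.3}) becomes (\ref{2.6}) with $\theta_j=\Lim J_n^*\chi_jJ_n$.
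\end{proof}

\subsection{Condition (A) and taxicab speed}

\begin{lemma}\label{lmT}
Condition~(A) implies that the taxicab speed is at most one. If the taxicab speed of $\Op$ is at most one, then $\frac2d\Op$ satisfies Condition~(A). For $d\ge3$ the operator $\Op$ itself need not satisfy it.
\end{lemma}

\begin{proof}
By Lemma~\ref{lmS}, the bound on the speed means that $a(\xi)\le\max_j\xi_j^2$. This follows from (\ref{2.6}). Conversely, assume this inequality and define
\begin{equation*}
\b_{jk}:=2^{-d-1}\sum_{\sigma\in\{-1,1\}^d}\sigma_j\sigma_k\big(I-a(\sigma)\big),\qquad S:=I-\sum_ja_{jj}.
\end{equation*}
The matrix $(\b_{jk})$ is non-negative, $\b_{jj}=S/2$, and $\b_{jk}=-a_{jk}$ for $j\ne k$. Hence $0\le S\le I$, and (\ref{2.6}) holds with $\theta_j=a_{jj}+S/2$. Moreover, $\sum_j\theta_j=I+(\frac d2-1)S\le\frac d2I$. We multiply all these operators by $2/d$. Adding the same non-negative operator to $\theta_1$ and $\b_{11}$, we achieve $\sum_j\theta_j=I$.

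For $d\ge3$, let $\Op=-\frac18\sum_{j<k\le3}(\p_j-\p_k)^2$ in $L_2(\RR^d)$. Its symbol is convex and is at most one at the vertices of the cube $[-1,1]^d$. So the taxicab speed is at most one. Identity (\ref{2.6}) at $\xi=\ev_j-\ev_k$ would give $\theta_j+\theta_k\ge\frac34$ for $j<k\le3$. The sum of these three inequalities contradicts $\sum_j\theta_j=I$.
\end{proof}

\section{Auxiliary operators}

By $C_b^\infty$ we denote the class of functions on $\RR^d$ that are bounded together with all derivatives. We fix an even function $0\le\varrho\in C_0^\infty(-1,1)$ with unit integral that is non-increasing on $[0,1)$. We let $\rho_\d(y):=\d^{-d}\prod_j\varrho(y_j/\d)$.

Let $\Th_j$, $A_j$, $V$ be $N\times N$ matrices of class $C_b^\infty$. Assume that $\Th_j$ are uniformly positive definite and that $V$ is Hermitian, and let $M:=\sum_j\Th_j$. By $L_2(M)$ we denote the space $L_2(\RR^d;\CC^N)$ with the scalar product $\fm(c,b):=\int(Mc,b)\,dx$. An \emph{auxiliary operator} is the self-adjoint operator $\cA$ in $L_2(M)$ with the form
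\begin{equation}\label{5.1}
\fq[c]:=\sum_j\int\big(\Th_j(\p_j+A_j)c,(\p_j+A_j)c\big)\,dx+\int(Vc,c)\,dx,\qquad c\in W_2^1(\RR^d;\CC^N).
\end{equation}
Suppose that a Hermitian form with $C_b^\infty$ coefficients consists of $\sum_j\int(\Th_j\p_jc,\p_jb)\,dx$ and of terms with at most one derivative. Then it is of this type, as we see by symmetrizing the latter terms and completing the squares.

A \emph{frame} for $\cA$ consists of $L\times N$ matrices $E_1,\ldots,E_d\in C_b^\infty$ and a constant diagonal $L\times L$ matrix $D>0$ with the following properties. The number $L$ is even, and the rows are numbered from $0$ to $L-1$. The rows $2i$ and $2i+1$ of each $E_j$ coincide. Finally,
\begin{equation}\label{5.2}
E_j^*E_j=\Th_j,\qquad E_j^*D^2E_j=:S\quad\text{is independent of }j.
\end{equation}
A frame always exists. Indeed, take positive constants with $2\gamma_0\le\Th_j^{-1}\le\gamma_1/2$ for all $j$, and let
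\begin{equation*}
E_j:=(\gamma_1-\gamma_0)^{-\frac12}\begin{pmatrix}(\gamma_1\Th_j-I)^{1/2}\\(I-\gamma_0\Th_j)^{1/2}\end{pmatrix},\qquad D^2:=\diag\{\gamma_0I,\gamma_1I\}.
\end{equation*}
Then (\ref{5.2}) holds with $S=I$. It remains to repeat twice each row of $E_j/\sqrt2$ and each diagonal entry of $D$.

The cubes $\e L(z+[0,1)^d)$, $z\in\ZZ^d$, are called \emph{cells}. The edge of direction $\ev_j$ starting at $\e m$ gets the \emph{colour} $s_j(m):=\sum_{k\ne j}m_k \bmod L$. For $c\in L_2(M)$, we define $J_\e c$ on this edge as the constant $\sqrt L\,\big(Q_{\e L}(E_jc)\big)_{s_j(m)}(\e m)$. This section is devoted to the following statement.

\begin{lemma}\label{lmA}
For each auxiliary operator $\cA$ and each frame, $J_\e$ is a local identification. Under it, $\cA$ is the norm limit of lattice Laplacians $\Op_\e$ with $\liminf_{\e\to+0}\inf\sigma(\Op_\e)\ge\inf\sigma(\cA)$.
\end{lemma}

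\subsection{Matrices on a cell}

The edges starting in one cell form $dL^{d-1}$ straight \emph{threads}. Each thread consists of $L$ edges of the same colour. We index the vertices of a cell by $m\in\ZZ_L^d$. Let $\FF$ be the space of functions on the set of threads. For $v\in\FF$, we denote by $v_j(m)$ the value on the thread of direction $\ev_j$ through $m$. We let $v(m):=(v_j(m))_j\in\CC^d$ and $|v|^2:=L^{-d}\sum_m|v(m)|^2$.

The functions on $\G_\e$ that are constant on the threads are identified isometrically with the elements of $L_2(\RR^d;\FF)$ that are constant on the cells. By $\langle u\rangle$ we denote the function obtained by averaging $u\in L_2(\G_\e)$ over the threads. On $\FF$-valued functions we define the operator $\p$ by $(\p v)_j(m):=\p_jv_j(m)$.

Given $L\times N$ matrices $F_1,\ldots,F_d$, we define $[F]:\CC^N\to\FF$ by $([F]c)_j(m):=\sqrt L(F_jc)_{s_j(m)}$. Then $[F]^*[F']=\sum_jF_j^*F_j'$. With $\cE:=[E]$ we have
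\begin{equation*}
\cE^*\cE=M,\qquad J_\e c=Q_{\e L}\cE c,\qquad J_\e^*u=M^{-1}\cE^*\langle u\rangle.
\end{equation*}
Hence $J_\e$ is a local identification, and $\|(I-J_\e^*J_\e)c\|\le C\e\|c\|_{W_2^1}$. We also let
\begin{equation*}
(\cD c)_j(m):=\sqrt L\,\big(E_j(\p_j+A_j)c\big)_{s_j(m)},\qquad\text{so that}\qquad\fq[c]=\|\cD c\|^2+\int(Vc,c)\,dx.
\end{equation*}

A vertex condition can couple only the threads that meet at the vertex. We therefore call an operator $T$ in $\FF$ \emph{crossing} if
\begin{equation*}
(Tv,w)=L^{-d}\sum_m\big(T(m)v(m),w(m)\big)
\end{equation*}
with some $d\times d$ matrices $T(m)$. The value of $Tv$ on a thread of direction $\ev_j$ is then the mean of $(T(m)v(m))_j$ along this thread.

\begin{lemma}\label{lmC}
There exist crossing operators $B$, $Y$, $\Pi$ depending on $x$, whose matrices $B(m)$, $Y(m)=Y(m)^*$, $\Pi(m)=\Pi(m)^*$ are of class $C_b^\infty$, and a constant $c_0>0$ such that
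\begin{equation}\label{5.3}
(\p-B)\cE c=\cD c,\qquad\cE^*Y\cE=V,\qquad\Pi\cE=0,\qquad(\Pi v,v)\ge c_0|v-\cE M^{-1}\cE^*v|^2.
\end{equation}
\end{lemma}

\begin{proof}
Given $F_1,\ldots,F_d$, we let $T_{jk}(m):=L(F_j\Th_k^{-1}E_k^*)_{s_j(m),s_k(m)}$ if $k=j+1\bmod d$, and $T_{jk}(m):=0$ otherwise. Along a thread of direction $\ev_j$, the colour $s_k(m)$, $k\ne j$, takes each value once. Hence $T\cE=[F]$. The choice $F_j=\p_jE_j-E_jA_j$ gives $B$. The choice $F_j=E_jM^{-1}V$, followed by taking the Hermitian part, gives $Y$.

We proceed to $\Pi$. A \emph{layer} is a subset of $\ZZ_L^d$ obtained by fixing all coordinates except two, $m_j$ and $m_k$. It contains one thread of each colour in each of its two directions. Let $v^j,v^k\in\CC^L$ be the values of $v$ on these threads. The matrices $W_j:=DE_jS^{-1/2}$ are isometric. We define
\begin{equation*}
(\Pi v,v):=\sum_{\text{layers}}\Big(|Dv^j|^2+|Dv^k|^2-2\RE\big(W_j^*Dv^j,W_k^*Dv^k\big)\Big).
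\end{equation*}
This operator is crossing, because $D$ is diagonal and any two threads of different directions in a layer meet. The contribution of a layer equals
\begin{equation*}
|(I-W_jW_j^*)Dv^j|^2+|(I-W_kW_k^*)Dv^k|^2+|W_j^*Dv^j-W_k^*Dv^k|^2.
\end{equation*}
It vanishes if and only if $v^j=E_jc$ and $v^k=E_kc$ for some $c\in\CC^N$. Thus $\Pi\ge0$ and $\Pi\cE=0$.

Let $\Pi v=0$. Since the rows of $E_j$ coincide in pairs, $v_j(m)=v_j(m+\ev_k)$ whenever $s_j(m)$ is even and $k\ne j$. Applying this twice, we get $v_j(m)=v_j(m+\ev_k-\ev_l)$ for such $m$ and all $k,l\ne j$. These shifts connect all threads of direction $\ev_j$ that have a given even colour. Therefore $v_j(m)$ depends only on $j$ and $s_j(m)$. The matrices $E_j$ are injective, so $c$ is the same for all layers, and $v=\cE c$.

The closure of the set of values of $(E_1,\ldots,E_d)$ is a compact set of constant frames. On this set $\Pi$ is continuous and its kernel has dimension $N$. Hence the positive eigenvalues of $\Pi$ are separated from zero, which gives $c_0$.
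\end{proof}

\subsection{Vertex conditions}

Let $u^+(m)\in\CC^d$ be the boundary values of $u$ on the edges starting at $\e m$, and let $u^-(m)\in\CC^d$ be those on the edges ending at $\e m$. We evaluate $B(m)$, $Y(m)$, $\Pi(m)$ at the corner $x=\e Lz$ of the cell containing $\e m$. On the functions $u\in\dot W_2^1(\G_\e)$ that obey
\begin{equation}\label{5.4}
u^+(m)-u^-(m)=\e B(m)u^+(m),\qquad m\in\ZZ^d,
\end{equation}
we define the form
\begin{equation}\label{5.5}
\fh_\e[u]:=\|u'\|^2+\e^d\sum_m\Big(\big(\e^{-\frac12}\Pi(m)+Y(m)\big)u^+(m),u^+(m)\Big).
\end{equation}
It is of type (\ref{2.2}), and so it defines a lattice Laplacian $\Op_\e$.

We denote $\|u\|_1^2:=\|u'\|^2+\|u\|^2$. The trace inequality on the edges gives $\e^d\sum_m|u^+(m)|^2\le C\|u\|_1^2$. The oscillation of $u$ on a thread is bounded by the integral of $|u'|$ plus the jumps (\ref{5.4}). Therefore
\begin{equation}\label{5.6}
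\|u-\langle u\rangle\|^2+\e^d\sum_m|u^\pm(m)-\langle u\rangle(m)|^2\le C\e^2\|u\|_1^2,
\end{equation}
where $\langle u\rangle(m)$ refers to the cell containing $\e m$. Consequently,
\begin{equation}\label{5.7}
\fh_\e(w,u)=(w',u')+\big((\e^{-\frac12}\Pi+Y)\langle w\rangle,\langle u\rangle\big)_{L_2(\RR^d;\FF)}+O(\e^{\frac12})\|w\|_1\|u\|_1.
\end{equation}
By (\ref{5.3}), we can fix $\mu$ such that $\cA+\mu\ge1$ and, for small $\e$,
\begin{equation}\label{5.8}
\|u\|_\e^2:=\fh_\e[u]+\mu\|u\|^2\ge\tfrac12\|u\|_1^2+c_0\e^{-\frac12}\|\langle u\rangle-\cE J_\e^*u\|^2.
\end{equation}
Together with (\ref{5.6}) this gives
\begin{equation}\label{5.9}
\|u-J_\e J_\e^*u\|\le C\e^{\frac14}\|u\|_\e.
\end{equation}

Let $u^{in}$ be the function that equals, on each thread of direction $\ev_j$, the value $u_j^-$ at the first vertex of this thread. Let $\p^\e$ be obtained from $\p$ by replacing the derivatives by the forward difference quotients with step $\e L$. Adding up the increments and the jumps of $u$ along a thread and using (\ref{5.6}), we find
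\begin{equation}\label{5.10}
\|\p^\e u^{in}-\langle u'\rangle-B\langle u\rangle\|+\|u^{in}-\langle u\rangle\|\le C\e\|u\|_1.
\end{equation}
Summation by parts then yields, for $g\in W_2^2(\RR^d;\FF)$,
\begin{equation}\label{5.11}
(g,\langle u'\rangle)=-\big((\p+B^*)g,\langle u\rangle\big)+O(\e)\|g\|_{W_2^2}\|u\|_1.
\end{equation}

By (\ref{5.10}), a translation by $t\ev_j$ changes the components of $\langle u\rangle$ of direction $\ev_j$ by at most $C(|t|+\e)\|u\|_1$ in the $L_2$-norm. By (\ref{5.8}), these components differ from those of $\cE J_\e^*u$ by $O(\e^{1/4})\|u\|_\e$. Each $E_j$ has a left inverse of class $C_b^\infty$. Hence
\begin{equation}\label{5.12}
\|(J_\e^*u)(\,\cdot+y)-J_\e^*u\|\le C\big(|y|+\e^{\frac14}\big)\|u\|_\e.
\end{equation}

\subsection{Convergence of resolvents}

In this subsection $R_\e:=(\Op_\e+\mu)^{-1}$, $R:=(\cA+\mu)^{-1}$ and $l:=d+3$. Given $c\in W_2^l$, we construct a function $w$ that obeys (\ref{5.4}) and is close to $J_\e c$. In each cell, let $v,g\in\FF$ be the values of $\cE c$ and $\cD c$ at its corner. We set
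\begin{equation*}
w_j^+(m):=v_j(m)+\e\sum_{m'<m}g_j(m')+\e\sum_{m'\le m}\big(B(m')v(m')\big)_j,\qquad w^-(m):=(I-\e B(m))w^+(m).
\end{equation*}
The sums are taken along the thread of direction $\ev_j$ through $m$. On the edges we interpolate linearly.

The increment of $w$ on each edge of a thread equals $\e g_j+O(\e^2)$. For all edges but the last one this is clear from the definition. At the beginning of the last edge, $w$ equals $v_j+\e(L-1)g_j+\e L(Bv)_j$. At its end, by the Taylor formula and (\ref{5.3}), it equals
\begin{equation*}
v_j+\e L(\p\cE c)_j+O(\e^2)=v_j+\e L(g+Bv)_j+O(\e^2).
\end{equation*}
So the claim holds for the last edge too. The remainders are controlled by the $C^2$-norm of $c$ on the closed cell. The Sobolev embedding on unit cubes therefore gives
\begin{equation*}
\|w-J_\e c\|+\|\langle w\rangle-\cE c\|+\|w'-Q_{\e L}\cD c\|\le C\e\|c\|_{W_2^l}.
\end{equation*}

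We substitute $w$ into (\ref{5.7}) and use the identity $\Pi\cE=0$, then (\ref{5.11}), and then (\ref{5.8}). Up to errors bounded by $C\e^{1/4}\|c\|_{W_2^l}\|u\|_\e$, we obtain
\begin{equation*}
\fh_\e(w,u)\approx(\cD c,\langle u'\rangle)+(Y\cE c,\langle u\rangle)\approx\big(Y\cE c-(\p+B^*)\cD c,\,\cE J_\e^*u\big)=\fm(\cA c,J_\e^*u).
\end{equation*}
The last identity holds because, by (\ref{5.3}), $-\cE^*(\p+B^*)$ is the formal adjoint of $\cD$. We add $\mu(w,u)$, choose $u=w-R_\e J_\e(\cA+\mu)c$, and put $c=Rf$. By elliptic regularity,
\begin{equation}\label{5.13}
\|(R_\e J_\e-J_\e R)f\|\le C\e^{\frac14}\|f\|_{W_2^l}.
\end{equation}

For an arbitrary $f\in L_2(M)$ and $0<t<1$, let $f_t:=M^{-1}\rho_t*(Mf)$. Then
\begin{equation*}
\fm(f-f_t,b)=\int(Mf,b-\rho_t*b)\,dx.
\end{equation*}
By duality, $\|R(f-f_t)\|\le Ct\|f\|$. Taking $b=J_\e^*u$ and using (\ref{5.12}), we likewise get $\|R_\e J_\e(f-f_t)\|\le C(t+\e^{1/4})\|f\|$. We apply (\ref{5.13}) to $f_t$ and conclude that
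\begin{equation*}
\|R_\e J_\e-J_\e R\|\le C(t+\e^{\frac14}t^{-l}).
\end{equation*}
Hence the first term in (\ref{2.3}) tends to zero. The second term is $O(\e)$, and the third one is $O(\e^{1/4})$ by (\ref{5.9}). Finally, $\|R_\e\|\le\|R\|+o(1)$, which is the statement about the spectra. Lemma~\ref{lmA} is proved.

\section{Proof of main results}

\subsection{Reduction to auxiliary operators}

\begin{lemma}\label{lmR}
An operator $\Op$ satisfying Condition~(A) is a strong limit of a sequence of positive definite auxiliary operators under a local identification. If Condition~(B) also holds, it is a norm limit of such a sequence.
\end{lemma}

The idea is to consider combinations $\sum_\a c_\a(X)u_\a$ of fixed vectors with variable coefficients, and to average their energy over small translations of the coefficients. The averaging makes the form smooth and keeps it non-negative. It does not affect locally constant coefficients.

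\begin{proof}
\emph{Generating vectors.} By (\ref{2.6}), the Euclidean speed of $\Op$ is at most one. We fix a real even Schwartz function $\varphi$ with $\varphi(0)=1$, whose Fourier transform is supported in $[-1,1]$. For $0<r<1$ the operator $\Phi:=\varphi(r\sqrt\Op)$ is a superposition of the operators $\cos(t\sqrt\Op)$, $|t|\le r$. So its radius is at most $r$. The operator $\Op\Phi$ is bounded, and $\|(I-\Phi)R^{1/2}\|\le Cr$.

We take a projector (\ref{2.5}) and $0<\d\le\frac12$. Below, $C$ is independent of $r$, $P$, $\d$, while $C_1$ may depend on $r$ and $P$. The vectors $u_{z,i}:=\Phi\omega_{z,i}$ are supported in $z+[-1,2]^d$ and are uniformly bounded in the form norm. We let $N:=7^dn$ and index the coordinates in $\CC^N$ by $\a(z,i):=(z\bmod7,i)$. For $c\in C_0^\infty(\RR^d;\CC^N)$ we define
\begin{equation}\label{6.1}
F_c(y):=\sum_{z,i}c_{\a(z,i)}(X+y)\,u_{z,i},\qquad
\fm[c]:=\int\rho_\d(y)\|F_c(y)\|^2\,dy+\d^2\|c\|_{L_2}^2.
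\end{equation}
Note that $\p_jF_c=F_{\p_jc}$. We also define
\begin{equation}\label{6.2}
\begin{aligned}
\fq[c]:={}&(1-\d)\int\rho_\d\Big(\fh[F_c]+\sum_{j,k}(\b_{jk}\p_kF_c,\p_jF_c)\Big)dy\\
&+\frac\d d\int\rho_\d\sum_j\|\p_jF_c\|^2\,dy+\frac{\d^2}d\|\nabla c\|_{L_2}^2+\d\|c\|_{L_2}^2.
\end{aligned}
\end{equation}

\emph{These forms define an auxiliary operator.} If $T$ is bounded and commutes with $X$, then
\begin{equation*}
\int\rho_\d\,(TF_c,F_b)\,dy=\int(T^\d c,b)\,dx,\qquad
T^\d_{\a'\a}(x):=\sum\big(T\rho_\d(x-X)u_{z,i},u_{z',i'}\big).
\end{equation*}
The sum is taken over $\a(z,i)=\a$, $\a(z',i')=\a'$. Only the points $z$, $z'$ within a bounded distance from $x$ contribute, so $T^\d\in C_b^\infty$. In particular, $\fm$ is the scalar product in $L_2(M)$ with $M:=I^\d+\d^2$.

For a Schwartz function $\psi$ we write $\psi(X)=\int\hat\psi(\eta)G_\eta\,d\eta$. By (\ref{4.2}), this operator is bounded in the form norm by $C\int(1+|\eta|)|\hat\psi|\,d\eta$. This bound does not change under translations of $\psi$. For $w,v\in\dom\fh$ we have, omitting the argument $X$,
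\begin{equation}\label{6.3}
\fh(w,\psi v)=\fh(\bar\psi w,v)+\iu\sum_j\fp_j\big((\p_j\bar\psi)w,v\big)-\sum_{j,k}\big(a_{jk}(\p_j\p_k\bar\psi)w,v\big).
\end{equation}
Indeed, for $\psi=e^{\iu\eta\cdot x}$ this is (\ref{2.4}) with $u=G_{-\eta}w$, and the general case follows by integration in $\eta$.

We apply (\ref{6.3}) with $w=c_\a(X+y)u_{z,i}$, $\psi=b_{\a'}(\,\cdot+y)$, $v=u_{z',i'}$, and integrate against $\rho_\d(y)$. The result is a differential form in $c$, $b$. The coefficients of its lower order terms are sums of the functions
\begin{equation*}
\fh\big(\rho_\d(x-X)u_{z,i},u_{z',i'}\big),\qquad\iu\,\fp_j\big(\rho_\d(x-X)u_{z,i},u_{z',i'}\big).
\end{equation*}
These functions are bounded in $C_b^\infty$ uniformly in the indices. By the last statement of Lemma~\ref{lmS}, they vanish unless $z$, $z'$ lie within a bounded distance from $x$. After one integration by parts we get
\begin{equation*}
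\int\rho_\d\,\fh(F_c,F_b)\,dy=\sum_{j,k}\int(a_{jk}^\d\p_kc,\p_jb)\,dx+\ldots,
\end{equation*}
where the dots stand for terms with $C_b^\infty$ coefficients and at most one derivative.

By (\ref{2.6}), the matrices $S_{jk}:=a_{jk}^\d+\b_{jk}^\d$ satisfy $S_{jj}=\theta_j^\d$ and $S_{jk}=-S_{kj}$ for $j\ne k$. The mixed terms are of lower order, since
\begin{equation*}
\int\big((S_{jk}\p_kc,\p_jb)-(S_{jk}\p_jc,\p_kb)\big)dx=\int\big((\p_kS_{jk})\p_jc-(\p_jS_{jk})\p_kc,\,b\big)dx.
\end{equation*}
Hence $\fq$ is of type (\ref{5.1}) with
\begin{equation}\label{6.4}
\Th_j=(1-\d)\theta_j^\d+d^{-1}(\d I^\d+\d^2),\qquad\sum_j\Th_j=M.
\end{equation}
The corresponding operator $\cA$ is positive definite, because $\fq[c]\ge\d\|c\|_{L_2}^2$. We denote $R_\cA:=(\cA+1)^{-1}$.

\emph{Identification.} We define $J:\fH\to L_2(M)$ through its adjoint,
\begin{equation}\label{6.5}
J^*c:=\int\rho_\d(y)F_c(y)\,dy.
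\end{equation}
It is a contraction of radius at most $\d\sqrt d$. By convexity, $\fh[J^*c]\le2\fq[c]$. Therefore $\|R^{-1/2}J^*R_\cA\|\le\sqrt2$, and
\begin{equation}\label{6.6}
\|R_\cA J(I-\Phi)\|\le Cr.
\end{equation}
The monotonicity of $\varrho$ implies $\int\varrho\|F-F(0)\|^2dt\le\int\varrho\|F'\|^2dt$ for functions of one variable. By scaling and tensorization, the weight $\rho_\d$ satisfies the Poincar\'e inequality with the constant $\d^2$. Since $0\le I-JJ^*\le I$, we obtain
\begin{equation*}
\fm[(I-JJ^*)c]\le\fm[c]-\|J^*c\|^2=\int\rho_\d\|F_c-J^*c\|^2\,dy+\d^2\|c\|_{L_2}^2\le(d+1)\d\,\fq[c].
\end{equation*}
Thus
\begin{equation}\label{6.7}
\|(I-JJ^*)R_\cA\|\le C\d^{\frac12}.
\end{equation}

\emph{Approximate solutions.} We fix $\chi\in C_0^\infty((-3,4)^d)$ equal to one on $[-2,3]^d$. Given $f\in\fH$ with $\|f\|\le1$, we let
\begin{equation}\label{6.8}
u:=\Phi PRf,\qquad c_\a:=\sum_{\a(z,i)=\a}(Rf,\omega_{z,i})\,\chi(\,\cdot-z).
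\end{equation}
The terms in the last sum have disjoint supports. Hence $\|c\|_{W_2^1}\le C$, and $F_c(y)=u$ on $\supp\rho_\d$. For $b\in C_0^\infty$, formulae (\ref{6.1}) and (\ref{6.2}) give
\begin{align*}
&J^*c=u,\qquad\fm(c,b)=(u,J^*b)+\d^2(c,b)_{L_2},\\
&\fq(c,b)=(1-\d)(\Op u,J^*b)+d^{-1}\d^2(\nabla c,\nabla b)_{L_2}+\d(c,b)_{L_2}.
\end{align*}
These identities are immediate for finite sums in (\ref{6.8}), and they extend by continuity. We have $\d^2\|b\|_{L_2}^2\le\fm[b]$ and $d^{-1}\d^2\|\nabla b\|_{L_2}^2+\d\|b\|_{L_2}^2\le\fq[b]$. It follows that, in the norm of $L_2(M)$,
\begin{equation}\label{6.9}
\|c-Ju\|\le C\d,\qquad\|c-R_\cA J(\Op+1)u\|\le C_1\d^{\frac12}.
\end{equation}
Suppose now that
\begin{equation}\label{6.10}
\|(\Op+1)\Phi\|\,\|(I-P)Rf\|\le r.
\end{equation}
Then $\|(\Op+1)u-\Phi f\|\le r$ and $\|u-Rf\|\le Cr$. By (\ref{6.6}), (\ref{6.9}) and the identity $J^*c=u$,
\begin{equation}\label{6.11}
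\|(R_\cA J-JR)f\|+\|(I-J^*J)Rf\|\le Cr+C_1\d^{\frac12}.
\end{equation}

For $\nu=2,3,\ldots$ we take $r=1/\nu$. We choose $P$ so that (\ref{6.10}) holds for the first $\nu$ terms of a fixed dense sequence in the unit ball of $\fH$. Under Condition~(B) we choose $P$ so that (\ref{6.10}) holds on the whole ball. Then we take $\d\le r$ with $C_1\d^{1/2}\le r$. Estimates (\ref{6.7}) and (\ref{6.11}) complete the proof.
\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem~\ref{th2}]
By (\ref{4.1}), a local identification satisfies $\|G_\xi J_\e-J_\e G_\xi\|\to0$. So Condition~(A) is necessary by Lemma~\ref{lmL}.

Let $\Op$ be a norm limit. Then $R$ is approximated in norm by $J_\e^*R_\e J_\e$. For a fixed $\e$, the operator $R_\e$ is bounded as acting into $\dot W_2^2(\G_\e)$. It is therefore approximated in norm by $P'R_\e$, where $P'$ is the projector onto the edgewise polynomials of a fixed large degree. The radius of $J_\e^*$ is finite. Hence the spectral projectors of $X$ for the cubes $z+[0,1)^d$ map the range of $J_\e^*P'$ onto spaces of uniformly bounded dimension. Orthonormal bases in these spaces give a locally finite projector $P$ with $(I-P)J_\e^*P'=0$. This proves Condition~(B).

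For the sufficiency we take the operators $\cA_\nu$ and the identifications $J_{(\nu)}$ from Lemma~\ref{lmR}. Lemma~\ref{lmA} provides lattice Laplacians $\Op_{\nu,\e}$ and identifications $J_{\nu,\e}$ for each $\cA_\nu$. Since $\cA_\nu$ is positive definite, $\Op_{\nu,\e}\ge0$ for small $\e$. We let $\nu=\nu(\e)$ tend to infinity so slowly that $\Op_{\nu,\e}\ge0$, that $\e L\to0$, and that the sum in (\ref{2.3}) for the pair $\Op_{\nu,\e}$, $\cA_\nu$ tends to zero. Then
\begin{equation}\label{6.12}
\tilde J_\e:=J_{\nu,\e}J_{(\nu)}
\end{equation}
is a local identification, and $\Op$ is the strong limit of $\Op_{\nu,\e}$. By the triangle inequality, the sum in (\ref{2.3}) for a composition is at most twice the total of the sums for its factors. So under Condition~(B) we get a norm limit. The remaining statements are contained in Lemma~\ref{lmT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
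For the standard identification, the right side of (\ref{4.3}) equals $d^{-1}|\xi|^2$. By Lemma~\ref{lmS}, the speed of a limit is at most $d^{-1/2}$. Next,
\begin{equation}\label{6.13}
\|(I-Q_\e)g\|^2=\big((I-(J_\e^{st})^*J_\e^{st})g,g\big),\qquad g\in L_2(\Omega).
\end{equation}
Hence a norm limit satisfies $\|(I-Q_\e)R\|\to0$. For a fixed $\e$, the translations of $Q_\e g$ are $L_2$-continuous uniformly in $\|g\|\le1$. This gives (\ref{2.7}).

Conversely, let the speed be at most $d^{-1/2}$. The operators $a_{jk}$ commute with $X$, so they are multiplications by real functions, and $0\le(a_{jk}(x))\le d^{-1}$ almost everywhere. Thus Condition~(A) holds with $\theta_j=d^{-1}$ and $(\b_{jk})=d^{-1}-(a_{jk})$. Relation (\ref{2.7}) implies that $\|(I-Q_\sigma)R\|\to0$ as $\sigma\to+0$, and the choice $\sigma=1/n$ gives Condition~(B). It remains to replace (\ref{6.12}) by the standard identification. We do this by choosing a special frame.

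By (\ref{6.4}), we now have $\Th_j=M/d$. Let $\mathbf u(x)$ be the row with the entries $\sum_{\a(z,i)=\a}\rho_\d*u_{z,i}$; it is of class $C_b^\infty$. The Cauchy--Schwarz inequality gives $\mathbf u^*\mathbf u\le I^\d$. Hence the matrix
\begin{equation*}
T:=\begin{pmatrix}\mathbf u\\(M-\mathbf u^*\mathbf u)^{1/2}\end{pmatrix}
\end{equation*}
is of class $C_b^\infty$, and $T^*T=M$. We let $L:=2N+2$. We take a constant isometric $L\times(N+1)$ matrix $U$ whose rows coincide in pairs and whose first column consists of the numbers $L^{-1/2}$. Then $E_j:=d^{-1/2}UT$, $D:=I$ is a frame.

Let $c$ be such that $F_c(y)=u$ on $\supp\rho_\d$. Then $\mathbf uc=\rho_\d*u$ and $\|Tc\|^2=\|u\|^2+\d^2\|c\|_{L_2}^2$. Therefore
\begin{equation*}
\|Tc-(u,0)\|^2=2\RE(u-\rho_\d*u,u)+\d^2\|c\|_{L_2}^2.
\end{equation*}
The function $J_{\nu,\e}c$ is obtained from $Tc$ by a contraction, which maps $(u,0)$ to $J_\e^{st}Q_{\e L}u$. Hence
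\begin{equation}\label{6.14}
\|J_{\nu,\e}c-J_\e^{st}u\|\le\big(2\|u\|\|u-\rho_\d*u\|\big)^{\frac12}+\d\|c\|_{L_2}+\|u-Q_{\e L}u\|.
\end{equation}
We apply this estimate to the pair (\ref{6.8}), and we use (\ref{6.9}) and the bound $\|u-Rf\|\le Cr$. It follows that $(\tilde J_\e-J_\e^{st})Rf\to0$ for a dense set of $f$. So $\tilde J_\e-J_\e^{st}\to0$ strongly, and the strong convergence holds with $J_\e^{st}$.

Under (\ref{2.7}) the same estimates are uniform in $\|f\|\le1$, that is, $\|(\tilde J_\e-J_\e^{st})R\|\to0$. Hence $\|R_\e-J_\e^{st}R(J_\e^{st})^*\|\to0$. By (\ref{6.13}) we also have $\|(I-(J_\e^{st})^*J_\e^{st})R\|\to0$. These two relations imply (\ref{2.3}) for $J_\e^{st}$.
\end{proof}

\subsection{Proof of Theorems \ref{th3} and \ref{th4}}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\mathcal{W}$ have the stated form. For $t>0$, the operator $\Op\oplus tI$ in $\fK\oplus\fH$ satisfies Condition~(A). The map $f\mapsto(Tf,(I-T^*T)^{1/2}f)$ is an isometry of radius zero. We compose it with the identification from Theorem~\ref{th2} and let $t=t(\e)$ tend to infinity slowly enough. This proves the sufficiency.

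Conversely, let the convergence hold along a sequence $\e_n$. Consider the sequences $(J_nf)$, where $f$ runs through a countable dense subset of $\fH$. Let $\mathcal F$ be the smallest set of sequences that contains them and is closed under linear combinations over $\mathbb Q+\iu\mathbb Q$, under $R_n$, and under $G_\xi$, $\xi\in\mathbb Q^d$. This set is countable. Passing to a subsequence, we may assume that $(u_n,v_n)$ converges for all $u,v\in\mathcal F$. Let $\fK'$ be the Hilbert space generated by $\mathcal F$ with this limiting scalar product. We get an isometry $\iota:\fH\to\fK'$. The operators $R_n$ induce an operator $0\le R'\le I$ in $\fK'$, and $G_\xi$ induce unitary operators.

Since $R_n=\int_0^\infty e^{-t}\cos(t\sqrt{\Op_n})\,dt$, estimate (\ref{4.1}) gives $\|G_\xi R_n-R_nG_\xi\|\le|\xi|$. It also gives $\|G_\xi J_n-J_nG_\xi\|\le o(1)|\xi|$. Hence $\limsup_n\|(G_\xi-I)u_n\|\to0$ as $\xi\to0$ for each $u\in\mathcal F$. The induced unitary operators thus extend to a strongly continuous group $G_\xi$, $\xi\in\RR^d$. By Stone's theorem $\fK'$ is a space over $\RR^d$, and $\iota G_\xi=G_\xi\iota$.

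By (\ref{4.2}), $G_\xi R_nG_\xi^*\le C(\xi)R_n$. Therefore the kernel of $R'$ is invariant under all $G_\xi$. Let $\fK$ be its orthogonal complement, let $\Op:=(R'|_\fK)^{-1}-I$, and let $T$ be $\iota$ followed by the projector onto $\fK$. We have $(\Op_n-\l)^{-1}=\psi(R_n)$, where $\psi(s):=s/(1-(1+\l)s)$ is continuous on $[0,1]$ and $\psi(0)=0$. Hence $\mathcal W(\l)=\iota^*\psi(R')\iota=T^*(\Op-\l)^{-1}T$.

To verify Condition~(A), we choose $u^{(1)},u^{(2)},\ldots\in\mathcal F$ whose classes form an algebraic basis of the linear span of $\mathcal F$ in $\fK'$. We map the class of $u^{(k)}$ to $u_n^{(k)}$ for $k\le k(n)$, and the orthogonal complement of these classes to zero. If $k(n)$ grows slowly enough, this map has norm at most $1+o(1)$. After a normalization we get contractions $J_n'$ with $J_n'u-u_n\to0$ for all $u\in\mathcal F$. Their restrictions to $\fK$ satisfy the assumptions of Lemma~\ref{lmL}, which gives Condition~(A).
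\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
We fix an orthonormal basis $u_1,u_2,\ldots$ of compactly supported vectors in $\fH$. The given operator is a strong resolvent limit of self-adjoint operators $K$, each of which acts in the span $\fH_N$ of $u_1,\ldots,u_N$ and vanishes on its orthogonal complement. We identify $K$ with its matrix, and we write $\hat u\in\CC^N$ for the coordinates of $u\in\fH_N$.

We let $F_c(y):=\sum_{\a\le N}c_\a(X+y)u_\a$, and we define $I^\d$, $M$ and $J$ as in the proof of Lemma~\ref{lmR}. For $\d\le1$, the matrix $I^\d$ is supported in a fixed open cube, and $\int I^\d dx=I$. Let $V$ be the Hermitian part of $I^\d K$. The integral of $I^\d K-V$ vanishes. Hence $I^\d K=V-\sum_j\p_j\Upsilon_j$ with some smooth matrices $\Upsilon_j$ compactly supported in the same cube. Let $\cA$ be the auxiliary operator with the form
\begin{equation*}
\fq(c,b):=\sum_j\int\Big(d^{-1}(M\p_jc,\p_jb)+(\Upsilon_jc,\p_jb)+(\p_jc,\Upsilon_jb)\Big)dx+\int(Vc,b)\,dx.
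\end{equation*}
We take $\chi\in C_0^\infty(\RR^d)$ equal to one on the cube. For $u\in\fH_N$ and $c:=\chi\hat u$ we have $F_c=u$ on $\supp\rho_\d$, and
\begin{equation*}
\fm(c,b)=(u,J^*b)+\d^2(c,b)_{L_2},\qquad\fq(c,b)=(Ku,J^*b)-d^{-1}\d^2(\Delta c,b)_{L_2}.
\end{equation*}
Thus $\|c-Ju\|+\|\cA c-JKu\|=O(\d)$ in $L_2(M)$. It follows that, as $\d\to+0$,
\begin{equation*}
\|Jf\|\to\|f\|,\qquad(\cA\pm\iu)^{-1}Jf-J(K\pm\iu)^{-1}f\to0,\qquad f\in\fH_N.
\end{equation*}
Lemma~\ref{lmA} and a diagonal choice of $K$, $\d$ and $\e$ give the required lattice Laplacians.

If $\fH=L_2(\Omega)$, we use the frame from the proof of Theorem~\ref{th1}, which is available because $\Th_j=M/d$. By (\ref{6.14}), the resulting identification differs from $J_\e^{st}$ by operators that tend to zero strongly. The proof is complete.
\end{proof}

\end{document}
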